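\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\bF}{\overline{F}}
\newcommand{\bPhi}{\overline{\Phi}}
\renewcommand{\H}{\mathsf{H}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
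\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Second-order asymptotics for tensor inference]{Second-order asymptotics for inference of\\ matrix tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inference problem, Hamilton--Jacobi equation, tensor, phase coexistence}
\subjclass[2020]{82B44, 60F05}

\begin{abstract}
We consider the inference of finite-rank matrix tensor products with bounded i.i.d.\ rows, for any order and any interaction. The free energy is known to converge to the solution of a Hamilton--Jacobi equation, given by the Hopf formula. We prove that the error is $O(N^{-1/2})$ locally uniformly, and we compute the term of this order at every value of the parameters. After rescaling, the free energy converges in law to the maximum of an explicit Gaussian process indexed by maximizers of the Hopf formula. The mean correction is nonzero exactly when several phases coexist, so the rate is optimal. It follows that the minimum mean-square error converges at every positive signal-to-noise ratio, phase transitions included. We assume neither convexity of the nonlinearity nor nondegeneracy of the maximizers.
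\end{abstract}
\maketitle

\section{Introduction}

Many low-rank estimation problems are instances of one Gaussian model. Fix $K,L,p\in\N$ and $A\in\R^{K^p\times L}$. Let $X\in\R^{N\times K}$ have i.i.d.\ rows with a compactly supported law $\cP$. One observes
\begin{align}\label{eq:model}
Y=\sqrt{\frac{2t}{N^{p-1}}}\,X^{\otimes p}A+W\ \in\R^{N^p\times L},
\end{align}
where $t\geq0$, $\otimes$ is the Kronecker product, and $W$ has independent standard Gaussian entries. The free energy is $N^{-1}$ times the log-likelihood ratio of $Y$ against pure noise. Its mean determines the mutual information between $X$ and $Y$, and the derivative of the mean in $t$ determines the minimum mean-square error (MMSE). Our aim is to find the term that follows the limit of the free energy as $N\to\infty$.

\smallskip

Let us recall what is known. The limit was first found in particular cases; see \cite{LM,BM,LBM,Mou} and their references. Following the approach of Mourrat \cite{Mou}, Chen and Xia \cite{CX} added a linear observation with parameter $h$ and compared the mean free energy with the solution of
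\begin{align}\label{eq:HJ}
\partial_tf-\H(\nabla f)=0,\qquad \H(q)=(AA^\intercal)\cdot q^{\otimes p}.
\end{align}
They proved an upper bound for every $A$. Under a condition that holds when $\H$ is convex, they proved convergence, at the rate $N^{-1/14}$ in local $L^\infty_tL^1_h$ for i.i.d.\ rows. Reeves \cite{Ree} obtained the rate $N^{-1/5}$ for $p=2$ and every $A$. Chen, Mourrat and Xia \cite{CMX} then identified the limit for all $p$ and $A$, without a rate; see \cite{RR} for extensions. Chen and Issa \cite{CI} deduced the convergence of the overlap and of the MMSE at points where the limit is differentiable.

Finer results exist for the rank-one spiked Wigner model. El Alaoui and Krzakala \cite{EK} obtained the rate $N^{-1/2}\log N$, by an argument that extends to even orders. El Alaoui, Krzakala and Jordan \cite{EKJ} computed a correction of order $N^{-1}$ at points where the limit is twice differentiable, excluding symmetric priors above the reconstruction threshold. They also found the fluctuations of the log-likelihood ratio below this threshold; see \cite{CHL} for recent universality results.

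\smallskip

We treat all $p$, $K$, $A$ and all $(t,h)$. Theorem~\ref{thm:rate} gives the locally uniform rate $N^{-1/2}$. Theorem~\ref{thm:second} identifies the term of order $N^{-1/2}$, in law and in mean, in a window of width $N^{-1/2}$ around any point. Each phase carries a centered Gaussian fluctuation, and the free energy follows the largest one. Theorem~\ref{thm:select} shows that exactly one phase is selected, and describes the overlap and the MMSE at points of nondifferentiability. A similar random selection is known for the random field Curie--Weiss model \cite{Kul}. The difficulties here are that $\H$ need not be convex, and that the set of phases is not assumed to be finite, nondegenerate or totally ordered.

\smallskip

Section~\ref{sec:main} states the results. Section~\ref{sec:hopf} studies the maximizers of the Hopf formula, and Section~\ref{sec:conc} contains the estimates on overlaps. In Section~\ref{sec:rate} we obtain the rate by comparison with an explicit supersolution of \eqref{eq:HJ}. The second-order term is identified in Section~\ref{sec:window}. Two inequalities for Gaussian channels are proved in the appendices.

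\section{Setting and main results}\label{sec:main}

\subsection{Setting}
We assume that $\cP$ is supported in the centered ball of radius $\sqrt K$ of $\R^K$ and is not a Dirac mass. The rows $x_i$ of $x\in\R^{N\times K}$ are treated as column vectors. The dot is the entrywise inner product, $|\cdot|$ is its norm, and $\|\cdot\|_\alpha$ is the $L^\alpha$ norm of a random variable. Let $\S^K$ and $\S^K_+$ be the sets of symmetric and of positive semidefinite $K\times K$ matrices. We order $\S^K$ by the cone $\S^K_+$, and $\R\times\S^K$ by the cone $\cC=[0,\infty)\times\S^K_+$. Points of $\cC$ are written $z=(t,h)$, and $D=(\partial_t,\nabla)$.

We define $\H$ on all of $\R^{K\times K}$ by \eqref{eq:HJ} and set $\hat q=(\H(q),q)$, so that $z\cdot\hat q=t\H(q)+h\cdot q$. For $z\in\cC$, let
\begin{align*}
\mu_z(x)=\Big(\sqrt{2tN^{1-p}}\,x^{\otimes p}A,\ x\sqrt{2h}\Big).
\end{align*}
The \emph{observation with parameter $z$} is $\cY=\mu_z(X)+(W,Z)$, where $Z\in\R^{N\times K}$ is another independent standard Gaussian matrix. The free energy is
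\begin{align*}
F_N(z)=\frac1N\log\int\exp\Big(\mu_z(x)\cdot\cY-\frac12|\mu_z(x)|^2\Big)\cP^{\otimes N}(\d x),\qquad \bF_N=\E F_N.
\end{align*}
These are the functions of \cite{CX}, and \eqref{eq:model} is the case $h=0$. We write $\la\cdot\ra$ for the posterior average, $x,x'$ for independent posterior samples, and $R=R(x,x')=x^\intercal x'/N$ for their overlap. Note that $\mu_z(x)\cdot\mu_z(x')=2Nz\cdot\hat R$.

The function $\psi=\bF_N(0,\cdot)$ does not depend on $N$. The Hopf formula is
\begin{align*}
f(z)=\sup_{q\in\S^K_+}\ell_q(z),\qquad \ell_q(z)=z\cdot\hat q-\psi^*(q),\qquad \psi^*(q)=\sup_{y\in\S^K_+}\{q\cdot y-\psi(y)\}.
\end{align*}
By \cite{CX}, this is the viscosity solution of \eqref{eq:HJ} with initial condition $\psi$.

\subsection{Main results}

\begin{Th}\label{thm:rate}
For every $M>0$ there is $C>0$ such that, for all $N\in\N$ and all $z\in\cC$ with $|z|\leq M$,
\begin{align*}
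-\frac CN\leq\bF_N(z)-f(z)\leq\frac C{\sqrt N}.
\end{align*}
\end{Th}

To describe the next term, fix $z=(t,h)\in\cC$. Put $y_q=h+t\nabla\H(q)$ for $q\in\R^{K\times K}$. The set of \emph{phases} at $z$ is
\begin{align*}
\cM=\big\{q\in\S^K_+:\ \ell_q(z)=f(z),\ q=\nabla\psi(y_q)\big\}.
\end{align*}
It is compact and nonempty by Lemma~\ref{lem:phases}.

Let $\by=(y_{jk})_{j,k\leq n}\in\S^{nK}_+$ be a matrix with $K\times K$ blocks. Let $(\zeta_1,\dots,\zeta_n)$ be centered Gaussian with covariance $2\by$, independent of $X_1\sim\cP$. Define
\begin{gather}
\varphi_j=\log\int\exp\big(\zeta_j\cdot x+2x\cdot y_{jj}X_1-x\cdot y_{jj}x\big)\cP(\d x),\label{eq:phi}\\
\Theta(\by)=\Big(\E\big[(\nabla_{\zeta_j}\varphi_j)(\nabla_{\zeta_k}\varphi_k)^\intercal\big]\Big)_{j,k\leq n}.\nonumber
\end{gather}
For a block matrix $\brho=(\rho_{jk})$, write $\by_{\brho}=(y_{\rho_{jk}})$. A \emph{coupling matrix} for $q_1,\dots,q_n\in\cM$ is a matrix $\brho\in\S^{nK}_+$ such that
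\begin{align*}
\rho_{jj}=q_j\ \text{ for all }j,\qquad \brho=\Theta(\by_{\brho}).
\end{align*}
One exists by Lemma~\ref{lem:coupling}. For $q_1,q_2\in\cM$, choose a coupling matrix $\brho$, take $\by=\by_{\brho}$ in \eqref{eq:phi}, and set
\begin{align}\label{eq:Gamma}
\Gamma(q_1,q_2)=\Cov(\varphi_1,\varphi_2)-2t(p-1)\H(\rho_{12}).
\end{align}
If $q_1\leq q_2$, one can simply take $\rho_{12}=q_1$ (Lemma~\ref{lem:ordered}). Finally, let
\begin{align*}
\cV=\{w-sz:\ w\in\cC,\ s\geq0\},\qquad z_N(v)=z+v/\sqrt N.
\end{align*}
Thus $\cV$ consists of the $v$ for which $z_N(v)\in\cC$ when $N$ is large. It contains $0$.

\begin{Th}\label{thm:second}
Let $z\in\cC$. The value \eqref{eq:Gamma} does not depend on the choice of $\brho$, and $\Gamma$ is the covariance of a continuous centered Gaussian process $(G(q))_{q\in\cM}$. For every $v\in\cV$,
\begin{align}\label{eq:second}
\sqrt N\big(F_N(z_N(v))-f(z)\big)\ \longrightarrow\ \max_{q\in\cM}\{G(q)+v\cdot\hat q\}
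\end{align}
in law and with all moments. In particular,
\begin{align*}
\bF_N(z)=f(z)+\frac1{\sqrt N}\,\E\max_{q\in\cM}G(q)+o\big(N^{-1/2}\big).
\end{align*}
\end{Th}

\begin{Th}\label{thm:select}
Let $z=(t,h)\in\cC$ and $v\in\cV$. Almost surely, the maximum in \eqref{eq:second} is attained at a single point $q_\star(v)$. Moreover:
\begin{enumerate}
\item $\cM$ has a largest element, and $\E\max_\cM G>0$ if and only if $\cM$ has more than one element;
\item if $t>0$, then at the parameter $z_N(v)$,
\begin{align*}
\lim_{N\to\infty}N^{-p}\,\E\big|X^{\otimes p}A-\la x^{\otimes p}A\ra\big|^2=\H\big(\E X_1X_1^\intercal\big)-\E\H(q_\star(v));
\end{align*}
\item if $v$ is interior to $\cV$, then the law of $R$ under $\E\la\cdot\ra$ at $z_N(v)$ converges to the law of $q_\star(v)$.
\end{enumerate}
\end{Th}

Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate}, and the other two theorems in Section~\ref{sec:window}.

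\begin{Rem}[Scope]
The convergence theorems of \cite{CX,CMX} also allow dependent rows, under a concentration hypothesis. We use independence, and we keep $K$ fixed. When $\cM=\{q\}$, Theorem~\ref{thm:second} is a central limit theorem with variance $\Gamma(q,q)$, possibly zero. It then gives $\bF_N-f=o(N^{-1/2})$, and we do not identify this smaller error.
\end{Rem}

\subsection{Special cases}
The first part of the following corollary shows that the rate $N^{-1/2}$ is attained by every nontrivial centered model of order at least three.

\begin{Cor}
\leavevmode
\begin{enumerate}
\item Suppose that $p\geq3$, $\E X_1=0$ and $\H(\E X_1X_1^\intercal)>0$. There is $t_c>0$ such that $\sqrt N(\bF_N-f)(t_c,0)$ has a positive limit.
\item Suppose that $\cM$ consists of two points $q_1\leq q_2$. Take $\rho_{12}=q_1$ and set $\sigma^2=\Var(\varphi_2-\varphi_1)-2\E(\varphi_2-\varphi_1)$. Then $\sigma>0$ and, with $g$ standard Gaussian,
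\begin{align*}
\lim_{N\to\infty}\sqrt N(\bF_N-f)(z)=\frac\sigma{\sqrt{2\pi}},\qquad \P\{q_\star(v)=q_2\}=\P\{\sigma g\leq v\cdot(\hat q_2-\hat q_1)\}.
\end{align*}
In particular, the limiting MMSE at $z$ is the average of its values in the two phases.
\end{enumerate}
\end{Cor}

\begin{proof}
In (1), we have $\psi(y)\leq C|y|^2$, so $\psi^*(q)\geq c|q|^2\geq c'\H(q)^{2/p}$. Also $\H(\nabla\psi(sI))>0$ for large $s$, since $\nabla\psi(sI)\to\E X_1X_1^\intercal$. As $\psi^*$ is lower semicontinuous with bounded domain, $t_c=\inf\{\psi^*(q)/\H(q):\H(q)>0\}$ is finite, positive and attained. At $(t_c,0)$ we have $0\in\cM$, and there is a nonzero maximizer. By Lemma~\ref{lem:phases}, $\cM$ contains a nonzero point, and Theorem~\ref{thm:select} applies. Part (2) follows from the theorems and Lemma~\ref{lem:ordered}.
\end{proof}

\section{Maximizers of the Hopf formula}\label{sec:hopf}

In this section we show that the phases are stable, and deduce a uniqueness property of coupling matrices. From now on, constants $c,C>0$ may depend on $K,p,A,\cP$ and on a bound $M$ for the parameters, but never on $N$.

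\subsection{Derivatives of the free energy}
Two independent observations with parameters $z$ and $w$ are equivalent to one with parameter $z+w$: the joint law of $X$ and the log-likelihood function is the same. We use this freely, as well as the Nishimori identity, by which $X$ can replace one posterior sample under $\E\la\cdot\ra$.

Let $m=\la x\ra$ and $Q=\la R\ra=m^\intercal m/N$. Let $\Sigma$ be the posterior covariance of $x\in\R^{NK}$. By \cite[Lemmas 2.1--2.3 and their proofs]{CMX}, for \emph{any} prior on $\{|x|\leq\sqrt{NK}\}$, the function $\bF_N$ is convex on $\cC$, the map $D\bF_N$ is bounded and order-preserving, and
\begin{align}\label{eq:der}
D\bF_N=\E\la\hat R\ra\in\cC,\qquad \nabla^2\bF_N[a,a]=\frac2N\E\tr(\Sigma a\Sigma a).
\end{align}
Here $a\in\S^K$ acts on each row. These expressions are continuous up to the boundary of $\cC$.

Let $\Pi$ be the orthogonal projection onto the range of the covariance of $\cP$, and let $\S_\Pi=\Pi\S^K\Pi$. The vector $(I-\Pi)x_i$ is constant on the support of $\cP$. Hence
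\begin{align}\label{eq:Pi}
\nabla\bF_N-\E X_1X_1^\intercal\in\S_\Pi,
\end{align}
and $\bF_N(t,h)-h\cdot\E X_1X_1^\intercal$ depends on $h$ only through $\Pi h\Pi$. For $N=1$ the range of $\Sigma$ equals that of $\Pi$. So \eqref{eq:der} and compactness give, for bounded $y\in\S^K_+$,
\begin{align}\label{eq:strong}
c|\Pi a\Pi|^2\leq\nabla^2\psi(y)[a,a]\leq C|\Pi a\Pi|^2.
\end{align}

\begin{Lemma}\label{lem:pos}
If $(R_{jk})$ and $(e_{jk})$ belong to $\S^{nK}_+$, then so do $(\nabla\H(R_{jk}))$ and $(\nabla^2\H(R_{jk})e_{jk})$. In particular, $\H$ and $\nabla\H$ are nonnegative and order-preserving on $\S^K_+$.
\end{Lemma}

\begin{proof}
The two matrices are symmetric because $\H(q^\intercal)=\H(q)$. Given $b^1,\dots,b^p\in\S^{nK}_+$, write $b^l_{jk}=(u^l_j)^\intercal u^l_k$. Then
\begin{align*}
\sum_{j,k}(AA^\intercal)\cdot(b^1_{jk}\otimes\dots\otimes b^p_{jk})=\Big|\sum_j(u^1_j\otimes\dots\otimes u^p_j)A\Big|^2\geq0.
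\end{align*}
The inner product of either matrix with an element of $\S^{nK}_+$ is a sum of such terms.
\end{proof}

\subsection{Stability of the phases}
For $q\in\cM$, set $v_q=(0,y_q)-z\in\cV$. This is the direction of the backward characteristic of \eqref{eq:HJ} associated with $q$.

\begin{Lemma}\label{lem:phases}
The set $\cM$ is compact and nonempty. It contains every maximizer of $q\mapsto\ell_q(z)$ of largest trace. For $q,q'\in\cM$,
\begin{align}\label{eq:expose}
f(z)=\psi(y_q)-t(p-1)\H(q),\qquad v_q\cdot(\hat q-\hat q')\geq c|q-q'|^2,
\end{align}
and the operator $t\nabla^2\psi(y_q)\nabla^2\H(q)$ on $\S^K$ has spectral radius at most $1$.
\end{Lemma}

\begin{proof}
Since $\psi^*$ is lower semicontinuous with bounded domain in $\S^K_+$, the maximizers form a nonempty compact set, in which $\cM$ is closed. Let $q$ be a maximizer of largest trace, and put $y=y_q\in\S^K_+$ and $q'=\nabla\psi(y)$. Moving $q$ towards $q'$ and using the convexity of $\psi^*$, we get
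\begin{align*}
y\cdot q-\psi^*(q)\geq y\cdot q'-\psi^*(q')=\psi(y).
\end{align*}
Thus $y$ attains the supremum defining $\psi^*(q)$, which forces $q\leq q'$ and $y\cdot q=y\cdot q'$. Therefore $\psi^*(q')=\psi^*(q)$ and $\ell_{q'}(z)\geq\ell_q(z)$. The choice of $q$ gives $q'=q$, so $q\in\cM$.

The identity in \eqref{eq:expose} follows from $q\cdot\nabla\H(q)=p\H(q)$. Next, for $q\in\cM$, $y'\in\S^K_+$ and $q'=\nabla\psi(y')$, we compute
\begin{align}\label{eq:bregman}
\begin{split}
0\leq\ell_q(z)-\ell_{q'}(z)={}&\big[\psi(y_q)-\psi(y')-q'\cdot(y_q-y')\big]\\
&-t\big[\H(q')-\H(q)-\nabla\H(q)\cdot(q'-q)\big].
\end{split}
\end{align}
The first bracket is at least $c|q-q'|^2$ by \eqref{eq:strong}, and the subtracted term is $v_q\cdot(\hat q-\hat q')$. The two are equal when $q'\in\cM$ and $y'=y_{q'}$. This proves \eqref{eq:expose}.

The operators $\mathcal A=\nabla^2\psi(y_q)$ and $\mathcal B=t\nabla^2\H(q)$ preserve $\S^K_+$. By the Perron--Frobenius theorem for cones, $\mathcal B\mathcal Aa=\varrho a$ for some nonzero $a\in\S^K_+$, where $\varrho$ is the spectral radius. Taking $y'=y_q+\eps a$ in \eqref{eq:bregman} and expanding to second order gives $(1-\varrho)\,a\cdot\mathcal Aa\geq0$. If $\varrho>0$, then $\mathcal Aa\neq0$, so $a\cdot\mathcal Aa>0$ and $\varrho\leq1$.
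\end{proof}

\subsection{Coupling matrices}

\begin{Lemma}\label{lem:coupling}
Any $q_1,\dots,q_n\in\cM$ admit a coupling matrix. If $\brho$ is one and $0\leq\lambda<1$, then $\brho$ is the only $\bR\in\S^{nK}_+$ with diagonal blocks $q_j$ that satisfies
\begin{align}\label{eq:fixed}
\bR=\Theta\big(\lambda\by_{\bR}+(1-\lambda)\by_{\brho}\big).
\end{align}
\end{Lemma}

\begin{proof}
The map $\Theta$ is Lipschitz, by Gaussian interpolation. By Lemma~\ref{lem:pos} and the identity $q_j=\nabla\psi(y_{q_j})$, the map $\bR\mapsto\Theta(\by_\bR)$ preserves the compact convex set of matrices in $\S^{nK}_+$ with diagonal blocks $q_j$. Brouwer's theorem gives existence.

Let $\bR$ solve \eqref{eq:fixed} and put $\mathbf d=\bR-\brho$, whose diagonal blocks vanish. Gaussian interpolation gives $\mathbf d=\lambda\mathbf A\mathbf B\mathbf d$, where
\begin{align*}
(\mathbf B\mathbf e)_{jk}=t\int_0^1\nabla^2\H(\rho_{jk}+sd_{jk})e_{jk}\,\d s,\qquad(\mathbf A\mathbf e)_{jk}=2\int_0^1\E_s[\Sigma_je_{jk}\Sigma_k]\,\d s.
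\end{align*}
Here $\Sigma_j=\nabla^2_{\zeta_j}\varphi_j$, and $\E_s$ refers to $\by=\by_{\brho}+s\lambda(\by_\bR-\by_{\brho})$. Both operators preserve $\S^{nK}_+$. On the $j$-th diagonal block they act as $t\nabla^2\H(q_j)$ and $\nabla^2\psi(y_{q_j})$, respectively. Hence $\pm\mathbf d\leq|\mathbf d|(\lambda\mathbf A\mathbf B)^lI$ for all $l\in\N$. By Lemma~\ref{lem:phases}, the trace of the right side tends to $0$ as $l\to\infty$. So $\mathbf d=0$.
\end{proof}

\begin{Lemma}\label{lem:ordered}
If $q_1\leq q_2$ belong to $\cM$, then $\rho_{12}=q_1$ defines a coupling matrix. If moreover $q_1\neq q_2$, then with this choice for each of the three pairs,
\begin{align*}
\Gamma(q_1,q_1)+\Gamma(q_2,q_2)-2\Gamma(q_1,q_2)=\Var(\varphi_2-\varphi_1)-2\E(\varphi_2-\varphi_1)>0.
\end{align*}
\end{Lemma}

\begin{proof}
With this choice, $\brho\geq0$ and $\zeta_2-\zeta_1$ is independent of $\zeta_1$. So $\varphi_1$ corresponds to a linear observation of $X_1$ with parameter $y_{q_1}$, and $\varphi_2$ is obtained by adding an independent one with parameter $y_{q_2}-y_{q_1}\geq0$. The gradients $\nabla_{\zeta_j}\varphi_j$ are the two posterior means, and the tower property gives $\Theta(\by_{\brho})_{12}=q_1$.

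The equality follows from $\E(\varphi_2-\varphi_1)=t(p-1)(\H(q_2)-\H(q_1))$; see \eqref{eq:expose}. If $q_1\neq q_2$, then $\Pi(y_{q_2}-y_{q_1})\Pi\neq0$. Hence the signal in the added observation is not constant, conditionally on the first observation. Apply Lemma~\ref{lem:var} conditionally and use the law of total variance.
\end{proof}

\section{Concentration of the overlap}\label{sec:conc}

We measure the thermal and total fluctuations of the overlap by
\begin{align*}
T(z)=\E\la|R-Q|^2\ra,\qquad V(z)=\E\la|R-\nabla\bF_N(z)|^2\ra.
\end{align*}
The first goal of this section is to bound $V$ at points near which $\bF_N$ is almost affine. The second is the cavity equation in Proposition~\ref{prop:cavity}. Set
\begin{align*}
\mathsf B(z,r)=\big\{(1+s)z+(0,a):\ |s|\leq r,\ a\in\S_\Pi,\ \|a\|_\op\leq2r\big\}.
\end{align*}

\begin{Prop}\label{prop:conc}
Let $0<r\leq\frac12$, $\delta\geq r$ and $Nr^2\delta\geq1$. Let $z=(t,h)\in\cC$ satisfy $|z|\leq M$ and $h\geq4r\Pi$. Suppose that $|\bF_N-\ell|\leq r\delta$ on $\mathsf B(z,r)$ for some affine function $\ell$. Then
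\begin{align*}
|\Pi(\nabla\bF_N(z)-\nabla\ell)\Pi|\leq C\delta,\qquad V(z)\leq C\big(\delta^2+T(z)\big).
\end{align*}
\end{Prop}

\subsection{Thermal fluctuations}
We need a sharper form of the thermal bounds in \cite{Bar,Mou}. Let $\eta(z)=N^{-1}\E\|\Sigma\|_\op$.

\begin{Lemma}\label{lem:thermal}
Let $r>0$. If $h\geq r\Pi$ and $\frac12\Pi\leq a\leq\Pi$, then
\begin{align}\label{eq:thermal}
T(z)\leq\frac CN\Big(\frac1r+\nabla^2\bF_N(z)[\Pi,\Pi]\Big),\qquad\int_0^1T(t,h+sra)\,\d s\leq\frac C{Nr}.
\end{align}
For every $z\in\cC$, we have $c\eta(z)^2\leq T(z)\leq C\eta(z)$ and
\begin{align}\label{eq:eta}
\eta(z)\leq C(Nr)^{-1/2}+\tr\big(\nabla\bF_N(t,h+r\Pi)-\nabla\bF_N(t,h)\big).
\end{align}
\end{Lemma}

\begin{proof}
With $\bar x=x-m$, we have the orthogonal decomposition
\begin{align*}
N(R-Q)=\bar x^\intercal\bar x'+m^\intercal\bar x'+\bar x^\intercal m,\qquad K^{-1}|\Sigma|^2\leq\la|\bar x^\intercal\bar x'|^2\ra\leq K|\Sigma|^2.
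\end{align*}
Each of the three terms has posterior second moment at most $CN\|\Sigma\|_\op$. This proves $c\eta^2\leq T\leq C\eta$.

Suppose that $h\geq r\Pi$. We may take $\overline Y=\sqrt{2r}X\Pi+Z$ to be one of two independent observations. Each entry of $m^\intercal\bar x$ equals $u\cdot\bar x$, where $u$ has rows $u_i=m_{ik}\Pi e_l$ for some $k,l$. The Jacobian of $u$ in $\overline Y$ has norm $|\partial u|\leq\sqrt{2r}|\Sigma|$. Since $u\cdot\overline Y-\operatorname{div}u$ is a function of the observations, it predicts $\sqrt{2r}\,u\cdot X$ no better than the posterior mean does. Thus
\begin{align*}
2r\,\E\la(u\cdot\bar x)^2\ra\leq\E(u\cdot Z-\operatorname{div}u)^2\leq\E|u|^2+\E|\partial u|^2\leq CN+2r\,\E|\Sigma|^2.
\end{align*}
The middle inequality is two Gaussian integrations by parts. As $2\E|\Sigma|^2=N\nabla^2\bF_N[\Pi,\Pi]$, the first bound in \eqref{eq:thermal} follows. By \eqref{eq:der}, $\nabla^2\bF_N[\Pi,\Pi]\leq4\nabla^2\bF_N[a,a]$. Since $\nabla\bF_N$ is bounded,
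\begin{align*}
\int_0^1\nabla^2\bF_N(t,h+sra)[\Pi,\Pi]\,\d s\leq C/r
\end{align*}
for every $z\in\cC$. This gives the second bound, and also $\int_0^1\eta(t,h+sr\Pi)^2\d s\leq C/(Nr)$. Finally, the law of total covariance yields, for $w\in\cC$,
\begin{align*}
\eta(z)\leq\eta(z+w)+\tr\big(\nabla\bF_N(z+w)-\nabla\bF_N(z)\big).
\end{align*}
Average over $w=(0,sr\Pi)$ and use the monotonicity of $\nabla\bF_N$ to get \eqref{eq:eta}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conc}}
We compare the overlap with increments of the free energy. The continuous-time coupling below was used for this purpose by Reeves \cite{Ree}.

Let $z,w\in\cC$ be bounded. To the observation with parameter $z$ we add the path $(s\mu_w(X)+B_s)_{s\in[0,1]}$, where $B$ is an independent Brownian motion. The posterior $\la\cdot\ra_s$ at time $s$ has parameter $z+sw$. Under this coupling, set
\begin{align*}
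\Delta=F_N(z+w)-F_N(z),\qquad\sQ_s=\la\hat R\ra_s,\qquad\mathcal D=\frac1{2N}\big|\la\mu_z\ra_1-\la\mu_z\ra_0\big|^2\leq C.
\end{align*}

\begin{Lemma}\label{lem:incr}
For every $\alpha\geq2$,
\begin{gather}
\E(w\cdot\sQ_0-\Delta)_+^2\leq C|w|/N+C|w|^2T(z),\label{eq:up}\\
\E(\Delta-w\cdot\sQ_1)_+^2\leq C|w|/N+C|w|^2\int_0^1T(z+sw)\,\d s,\label{eq:down}\\
N\|\Delta-\E\Delta\|_\alpha^2\leq C_\alpha\big(|w|+\|\mathcal D\|_{\alpha/2}\big).\label{eq:fluct}
\end{gather}
The variable $\mathcal D-z\cdot(\sQ_1-\sQ_0)$ is centered and has variance at most $CT(z)$.
\end{Lemma}

\begin{proof}
With $B'$ the innovation Brownian motion, It\^o's formula gives
\begin{align}\label{eq:ito}
\Delta=\frac1N\int_0^1\la\mu_w\ra_s\cdot\d B'_s+\int_0^1w\cdot\sQ_s\,\d s.
\end{align}
The first term has variance at most $C|w|/N$. For $w'\in\cC$ and $s\leq s'$,
\begin{align*}
w'\cdot(\sQ_{s'}-\sQ_s)=\frac1{2N}\big|\la\mu_{w'}\ra_{s'}-\la\mu_{w'}\ra_s\big|^2+\mathcal R,
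\end{align*}
where $\mathcal R$ is the conditional expectation at time $s'$ of
\begin{align*}
N^{-1}\la\mu_{w'}\ra_s\cdot\big(\mu_{w'}(X)-\la\mu_{w'}\ra_s\big)=2w'\cdot\big\la\hat R(x,X)-\hat R(x,x')\big\ra_s.
\end{align*}
By the Nishimori identity and Jensen's inequality, $\E\mathcal R=0$ and $\E\mathcal R^2\leq C|w'|^2T(z+sw)$. Taking $w'=w$ with the pairs of times $(0,s)$ and $(s,1)$ proves \eqref{eq:up} and \eqref{eq:down}. Taking $w'=z$ proves the last assertion.

The variable $N\Delta$ is a function of the first observation and the endpoint of the path. Its gradient is $(\la\mu_z\ra_1-\la\mu_z\ra_0,\ \la\mu_w\ra_1)$. So \eqref{eq:fluct} follows from Lemma~\ref{lem:poincare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Fix $\frac12\Pi\leq a\leq\Pi$ and put $w=(0,ra)$. From each of $z$ and $z\pm w$, we can move by $\pm rz$, or by $(0,a')$ with $a'\in\S_\Pi$ and $\|a'\|_\op\leq r$, without leaving $\mathsf B(z,r)\subset\cC$. By convexity, at these three points,
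\begin{align}\label{eq:gradclose}
|\Pi(\nabla\bF_N-\nabla\ell)\Pi|+|z\cdot(D\bF_N-D\ell)|\leq C\delta.
\end{align}
Apply Lemma~\ref{lem:incr} to the increments from $z$ to $z+w$ and from $z-w$ to $z$. In both cases, $\E\Delta=ra\cdot\nabla\bF_N(z)+O(r\delta)$, and $\E\mathcal D\leq C\delta$ by \eqref{eq:gradclose}. Hence \eqref{eq:fluct} gives $\Var\Delta\leq C\delta/N\leq Cr^2\delta^2$.

Now \eqref{eq:up} bounds the positive part of $a\cdot(Q-\nabla\bF_N(z))$, while \eqref{eq:down} and \eqref{eq:thermal} bound its negative part. We obtain
\begin{align*}
\E\big(a\cdot(Q-\nabla\bF_N(z))\big)^2\leq C\Big(\delta^2+\frac1{Nr}+T(z)\Big),
\end{align*}
and $1/(Nr)\leq r\delta\leq\delta^2$. The admissible matrices $a$ span $\S_\Pi$. The remaining part $R-\Pi R\Pi$ is an affine function of the row averages of $x$ and $x'$, so its variance under $\E\la\cdot\ra$ is $O(1/N)$.
\end{proof}

\subsection{Coupled systems and the cavity equation}\label{sec:cavity}
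Let $(\cK_{jk}(x,x'))_{j,k\leq n}$ be a positive semidefinite kernel, and let $(\mathcal G_j(x))$ be a centered Gaussian field with covariance $2\cK$. Consider the $n$ Hamiltonians
\begin{align*}
\mathcal G_j(x)+2\cK_{jj}(x,X)-\cK_{jj}(x,x),
\end{align*}
with log-partition functions $L_j$. We write $\la\cdot\ra$ for the product of their Gibbs measures and $\bx=(x^1,\dots,x^n)\in\R^{N\times nK}$ for a sample. Suppose that $\cK$ depends on a parameter, with derivative $\dot\cK$. For smooth $g=g(L_1,\dots,L_n)$, Gaussian integration by parts gives
\begin{align}\label{eq:interp}
\begin{split}
(\E g)'={}&\sum_j\E\Big[\partial_jg\,\big\la2\dot\cK_{jj}(x^j,X)-\dot\cK_{jj}(x^j,x'^j)\big\ra\Big]\\
&+\sum_{j,k}\E\Big[\partial_{jk}g\,\big\la\dot\cK_{jk}(x^j,x'^k)\big\ra\Big].
\end{split}
\end{align}
This holds conditionally on $X$, and for any reference measure.

The \emph{coupled system with parameters} $t\geq0$ and $\mathbf h\in\S^{nK}_+$ has $\cK_{jk}=N(t\H(R)+h_{jk}\cdot R)$. Its $j$-th component is the inference model with parameter $(t,h_{jj})$. All components share $X$ and $W$. Let $\bR=\bx^\intercal\bx'/N$ and $\bQ=\la\bR\ra$. As in the proof of Lemma~\ref{lem:thermal},
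\begin{align}\label{eq:crossT}
\mathbf T:=\E\la|\bR-\bQ|^2\ra\leq C\sum_j\eta(t,h_{jj})\leq C\sum_jT(t,h_{jj})^{1/2}.
\end{align}
Constants may now depend on $n$.

\begin{Prop}\label{prop:cavity}
For bounded $(t,\mathbf h)$, with $\nabla\H$ applied to each block,
\begin{align*}
\E\big|\bQ-\Theta(\mathbf h+t\nabla\H(\bQ))\big|^2\leq C(\mathbf T+N^{-1}).
\end{align*}
For $n=1$, this reads $\E|Q-\nabla\psi(h+t\nabla\H(Q))|^2\leq C(T(z)+N^{-1})$.
\end{Prop}

\begin{proof}
We use Talagrand's cavity interpolation \cite[Section 1.6]{Tal}, with a random endpoint. Extend the map $\bQ\mapsto\Theta(\mathbf h+t\nabla\H(\bQ))$ from a large ball in $\S^{nK}_+$ to a bounded Lipschitz map $\mathcal T$ on all $nK\times nK$ matrices. Put $\mathcal E(\bR)=\bR-\mathcal T(\bR)$. A superscript $-$ on an overlap means that the last row is omitted from the sum.

\smallskip

Step 1. We define the interpolation. The entries of the observations that do not involve the index $N$ have kernel $\cK^-_{jk}=N(t\H(R^-)+h_{jk}\cdot R^-)$. Let $\bQ^-\in\S^{nK}_+$ be the Gibbs average of $\bR^-$ in this cavity system. The other entries have independent noise, and kernel
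\begin{align*}
\cK^1_{jk}=\cK_{jk}-\cK^-_{jk}=(h_{jk}+t\nabla\H(R^-))\cdot x_Nx_N'^\intercal+O(N^{-1}).
\end{align*}
Conditionally on the cavity disorder, replace $\cK^1$ by $\cK^s=s\cK^1+(1-s)\cK^0$, where
\begin{align*}
\cK^0_{jk}=(h_{jk}+t\nabla\H(Q^-_{jk}))\cdot x_Nx_N'^\intercal.
\end{align*}
This kernel is positive semidefinite by Lemma~\ref{lem:pos}. Let $\nu_s$ be the resulting average $\E\la\cdot\ra$.

Let $g$ depend on at most six samples, on $X$ and on the cavity disorder. By Gaussian integration by parts, $\frac\d{\d s}\nu_s(g)$ is a bounded linear combination of terms $\nu_s(g\dot\cK)$. In these terms, $\dot\cK=\cK^1-\cK^0$ is evaluated at two independent samples, or at a sample and $X$. The terms with a repeated sample cancel, as in \eqref{eq:interp}. Since $\dot\cK$ is bounded, Gronwall's lemma gives
\begin{align}\label{eq:compare}
\nu_s(g)\leq C\nu_{s'}(g)\qquad\text{for }g\geq0\text{ and }s,s'\in[0,1].
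\end{align}

Step 2. We bound $\dot\cK$. Let $\tilde\bR$ be the overlap of two further samples. By \eqref{eq:compare},
\begin{align*}
2\nu_0(|\bR^--\bQ^-|^2)=\nu_0(|\bR^--\tilde\bR^-|^2)\leq C\nu_1(|\bR^--\tilde\bR^-|^2)\leq C(\mathbf T+N^{-2}).
\end{align*}
Using \eqref{eq:compare} again, and the Nishimori identity in each component of the cavity system, we get the same bound for $\nu_1(|\bR^--\bQ^-|^2)$ and for every $\nu_s(\dot\cK^2)$ arising in Step~1.

\smallskip

Step 3. Let $g=(\bx_N\bx_N'^\intercal-\mathcal T(\bQ^-))\cdot\mathcal E(\bR^-)$. At $s=0$ the last row decouples, and the definition of $\Theta$ gives $\nu_0(g)=0$. By symmetry among the rows,
\begin{align*}
\nu_1(|\mathcal E(\bR)|^2)=\nu_1(g)+\nu_1\big((\mathcal T(\bQ^-)-\mathcal T(\bR^-))\cdot\mathcal E(\bR^-)\big)+O(N^{-1}).
\end{align*}
By Steps 1 and 2 and the Cauchy--Schwarz inequality, the right side is at most
\begin{align*}
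C\nu_1(|\mathcal E(\bR)|^2)^{1/2}(\mathbf T+N^{-2})^{1/2}+CN^{-1}.
\end{align*}
Hence $\nu_1(|\mathcal E(\bR)|^2)\leq C(\mathbf T+N^{-1})$. Since $\mathcal E$ is Lipschitz, we may replace $\bR$ by $\bQ$.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

We prove Theorem~\ref{thm:rate} by comparing $\bF_N$ with the cone that joins the point $(z,f(z))$ to the graph of $\psi$. Section~\ref{sec:window} will use the fact that the error improves away from the apex. For $\tau\in(0,1]$, write
\begin{align*}
\lambda=1-\tau,\qquad\delta_\tau=(N\tau^2)^{-1/3}.
\end{align*}

\begin{Prop}\label{prop:cone}
For every $M>0$ there is $C>0$ such that, if $z\in\cC$, $\tau\in(0,1]$, $y\geq\delta_\tau\Pi$ and $|z|,|y|\leq M$, then
\begin{align*}
\bF_N\big(\lambda z+\tau(0,y)\big)\leq\lambda f(z)+\tau\psi(y)+C\tau\delta_\tau^2.
\end{align*}
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
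For the upper bound, take $\tau=N^{-1/2}$ and $y=I$, and use that $\bF_N$ is Lipschitz uniformly in $N$. For the lower bound, let $q\in\cM$. At $(0,y_q)$, the overlap is an average of $N$ bounded i.i.d.\ matrices with mean $q$. So $\nabla\bF_N=q$ and $\partial_t\bF_N=\H(q)+O(1/N)$ there. By convexity,
\begin{align}\label{eq:lower}
\bF_N(t',h')\geq\ell_q(t',h')-Ct'/N\qquad\text{for all }(t',h')\in\cC.
\end{align}
Take $(t',h')=z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cone}}
Let $\Omega$ be the set of $g\in\S_\Pi$ that are positive definite on the range of $\Pi$. Inverses and eigenvalues of $g$ refer to this subspace. We shall choose large constants $B_0,B_1,B_2$, in this order. Constants $C$ may depend on $B_0$, but not on $B_1$ or $B_2$. Put $\chi(s)=(s-B_0)_+^3$. On $[0,1)\times\Omega$, define $U(\lambda,g)=\bF_N(\lambda z+(0,g))$ and
\begin{align*}
\phi(\lambda,g)=\lambda f(z)+\tau\psi(g/\tau)+\tau\chi(\tr g/\tau)+\frac{B_1}N\tr g^{-1}+3B_2\tau\delta_\tau^2.
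\end{align*}
It suffices to prove $U\leq\phi$. Indeed, if $B_0\geq KM$, this gives the proposition for $y\in\S_\Pi$, and \eqref{eq:Pi} gives it in general.

Suppose that $\sup(U-\phi)>0$. We have $U<\phi$ at $\lambda=0$. Also $U-\phi\to-\infty$ when $\tau\to0$, $|g|\to\infty$ or $|g^{-1}|\to\infty$. So the supremum is attained at an interior point $(\lambda,g)$. At this point, set $\delta=\delta_\tau$ and
\begin{gather*}
z'=\lambda z+(0,g),\qquad y=g/\tau,\qquad q=\nabla\psi(y),\qquad\bar q=\nabla\bF_N(z'),\\
\gamma=\chi'(\tr y)\geq0,\qquad\sn=B_1N^{-1}g^{-2}\geq0.
\end{gather*}

Step 1. We show that
\begin{align}\label{eq:Vlower}
B_2\delta^2\leq CV(z').
\end{align}
The first-order condition in $g$, together with \eqref{eq:Pi}, gives
\begin{align}\label{eq:foc}
\bar q=q+\gamma\Pi-\sn.
\end{align}
Since $\partial_\lambda(3\tau\delta_\tau^2)=\delta_\tau^2$, the condition in $\lambda$ gives
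\begin{align}\label{eq:foc2}
\begin{split}
z\cdot D\bF_N(z')&=f(z)+\psi^*(q)+\gamma\tr y-\chi(\tr y)+B_2\delta^2\\
&\geq z\cdot\hat q+B_0\gamma+B_2\delta^2.
\end{split}
\end{align}
The left side is bounded in terms of $M$ alone. So for large $B_0$ we have $\gamma\leq1$, $|y|\leq C$ and $B_2\delta^2\leq C$. In particular, $\delta$ can be made as small as we wish by increasing $B_2$.

On the other hand, Taylor's formula gives $z\cdot D\bF_N(z')\leq t\H(\bar q)+h\cdot\bar q+CV(z')$. As $0\leq\bar q\leq q+\gamma\Pi$ and $\H$ is monotone, this is at most $z\cdot\hat q+B_0\gamma+CV(z')$ for large $B_0$. Comparing with \eqref{eq:foc2} proves \eqref{eq:Vlower}. We also take $B_0$ larger than every possible value of $\tr(h+t\nabla\H(\bar q))$.

\smallskip

Step 2. We bound $V(z')$ in terms of $\sn$. Let $b$ be the smallest eigenvalue of $g$, so that $B_1/(Nb^2)\leq|\sn|\leq CB_1/(Nb^2)$. Define
\begin{align*}
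\kappa=\frac1\tau+\frac{B_1}{Nb^3},\qquad r=(N\kappa)^{-1/3},\qquad\eps=\kappa r.
\end{align*}
Then $\eps\geq r$, $Nr^2\eps=1$, and
\begin{align}\label{eq:eps}
r\leq\min\{\tau\delta,\ B_1^{-1/3}b\},\qquad N^{-1/3}\leq\eps\leq\delta+B_1^{-1/3}|\sn|.
\end{align}
Assume that $\delta\leq\frac12$ and $B_1\geq8^3$. The points of $\mathsf B(z',r)$ correspond to $(\lambda',g')=((1+s)\lambda,(1+s)g+a)$. They satisfy $1-\lambda'\in[\tau/2,3\tau/2]$, $g'\geq g/4$ and $|g'|\leq C\tau$. On this convex set the Hessian of $\phi$ is bounded by $C\kappa$; for the last term of $\phi$ we use $B_2\delta^2\leq C$.

Let $\ell$ be the tangent plane of $\bF_N$ at $z'$. Convexity and the maximality of $U-\phi$ give
\begin{align*}
0\leq\bF_N-\ell\leq C\kappa r^2=Cr\eps\quad\text{on }\mathsf B(z',r),\qquad\nabla^2\bF_N(z')[\Pi,\Pi]\leq C\kappa.
\end{align*}
By \eqref{eq:thermal}, $T(z')\leq C(r^{-1}+\kappa)/N\leq C\eps^2$. Proposition~\ref{prop:conc} now yields
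\begin{align}\label{eq:Vupper}
V(z')\leq C\eps^2.
\end{align}

Step 3. We bound $\sn$ by means of the cavity equation. Let $\bar y=g+\lambda(h+t\nabla\H(\bar q))$. Proposition~\ref{prop:cavity} and \eqref{eq:Vupper} give $|\bar q-\nabla\psi(\bar y)|\leq C\eps$. By \eqref{eq:foc},
\begin{align}\label{eq:cav}
|\nabla\psi(y)-\nabla\psi(\bar y)+\gamma\Pi-\sn|\leq C\eps.
\end{align}
Put $e=y-\Pi\bar y\Pi=\lambda\big(y-\Pi(h+t\nabla\H(\bar q))\Pi\big)$. We have $e\leq y$, and $\gamma\tr e\geq0$ by the choice of $B_0$. Testing \eqref{eq:cav} against $e$ and using \eqref{eq:strong}, we get $c|e|^2\leq y\cdot\sn+C\eps|e|$. Inserting this in \eqref{eq:cav} gives
\begin{align*}
|\sn-\gamma\Pi|\leq C\big(\eps+\sqrt{y\cdot\sn}\big).
\end{align*}
Also $B_0\gamma\leq\gamma\tr y\leq y\cdot\sn+C|\sn-\gamma\Pi|$. Together with \eqref{eq:eps}, these bounds imply
\begin{align}\label{eq:n}
|\sn|\leq C\big(\delta+B_1^{-1/3}|\sn|+\sqrt{y\cdot\sn}+y\cdot\sn\big).
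\end{align}
If $b<\tau\delta$, then $y\cdot\sn\leq KB_1/(N\tau b)\leq K\delta|\sn|$. For $B_1$ large and $\delta$ small, \eqref{eq:n} then gives $|\sn|\leq C\delta$. If $b\geq\tau\delta$, then directly $|\sn|\leq CB_1/(N\tau^2\delta^2)=CB_1\delta$.

In both cases, \eqref{eq:eps} and \eqref{eq:Vupper} give $V(z')\leq CB_1^2\delta^2$. For large $B_2$ this contradicts \eqref{eq:Vlower}. \qed

\section{Convergence to the Gaussian maximum}\label{sec:window}

In this section we fix $z=(t,h)\in\cC$ and prove Theorems~\ref{thm:second} and~\ref{thm:select}. We first show that every subsequential limit has the form \eqref{eq:second} for some upper semicontinuous process $G$. We then identify the marginals of $G$ and prove that $G$ is continuous.

Let $\cY_0$ be an observation with parameter $z_0=(1-N^{-1/4})z$. For $v\in\cC-N^{1/4}z$, we always realize the model at $z_N(v)$ by adding independent observations to $\cY_0$. Define
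\begin{align*}
\Phi_N(v)=\sqrt N\big(\E[F_N(z_N(v))\,|\,X,\cY_0]-f(z)\big),\qquad\bPhi_N=\E\Phi_N.
\end{align*}
The domains of these functions increase to $\cV$. For fixed $v$, the added observations have total parameter $O(N^{-1/4})$. So the Gaussian Poincar\'e inequality gives, for any such realization,
\begin{align}\label{eq:close}
\big\|\sqrt N(F_N(z_N(v))-f(z))-\Phi_N(v)\big\|_2\longrightarrow0.
\end{align}

By \eqref{eq:interp}, applied conditionally on $(X,\cY_0)$, the functions $\Phi_N$ have a common deterministic Lipschitz constant. We extend them to $\R\times\S^K$ with the same constant. Theorem~\ref{thm:rate} bounds $\bPhi_N(0)$. By Lemma~\ref{lem:poincare}, $\sqrt N\|F_N-\bF_N\|_\alpha\leq C_\alpha$ on bounded sets. Hence $(\Phi_N)$ is tight for local uniform convergence.

Pass to a subsequence along which $\Phi_N$ converges in law, to $\Phi$ say, and put $\bPhi=\E\Phi$. Then $\bPhi_N\to\bPhi$, and $\|\Phi(v)-\bPhi(v)\|_\alpha\leq C_\alpha$ uniformly in $v\in\cV$. Define the upper semicontinuous process
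\begin{align*}
G(q)=\inf_{v\in\cV}\{\Phi(v)-v\cdot\hat q\}\in[-\infty,\Phi(0)],\qquad q\in\cM.
\end{align*}
Call $v$ \emph{regular} if it is interior to $\cV$ and the convex function $\bPhi$ is differentiable at $v$. Almost every point of $\cV$ is regular.

\begin{Prop}\label{prop:structure}
Almost surely, for all $v\in\cV$ and $w,w'\in\cC$,
\begin{gather}
\Phi(v)=\max_{q\in\cM}\{G(q)+v\cdot\hat q\},\label{eq:max}\\
\Phi(v+w+w')+\Phi(v)\geq\Phi(v+w)+\Phi(v+w').\label{eq:super}
\end{gather}
If $v$ is regular, then almost surely $D\Phi(v)$ exists and equals $\hat q$ for some $q\in\cM$, and the law of $\hat R$ at $z_N(v)$ converges to that of $D\Phi(v)$. If $v\leq v'$ are regular and $\alpha\geq2$, then
\begin{align}\label{eq:limitP}
\|(\Phi-\bPhi)(v')-(\Phi-\bPhi)(v)\|_\alpha^2\leq C_\alpha\|D\Phi(v')-D\Phi(v)\|_{\alpha/2}.
\end{align}
\end{Prop}

\begin{Prop}\label{prop:gauss}
Let $\brho$ be any coupling matrix for $q_1,\dots,q_n\in\cM$, and take $\by=\by_{\brho}$ in \eqref{eq:phi}. Then $(G(q_j))_{j\leq n}$ is centered Gaussian with covariance $\Gamma_{jk}=\Cov(\varphi_j,\varphi_k)-2t(p-1)\H(\rho_{jk})$.
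\end{Prop}

\begin{Prop}\label{prop:cont}
Almost surely, $G$ is finite and continuous on $\cM$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Since $G$ does not depend on $\brho$, neither does \eqref{eq:Gamma}. The three propositions determine the law of $\Phi$ on $\cV$, whatever the subsequence. Now use \eqref{eq:close} and the moment bounds above.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:structure}}

Step 1. We prove convexity and \eqref{eq:super} by conditioning the prior. Let $E=\{(X,\cY_0)\in\mathsf E\}$ be an event. Define $F_N^E$ as $F_N$, with the integral restricted to $\{x:(x,\cY_0)\in\mathsf E\}$. Then $F_N^E-F_N=N^{-1}\log\pi$, where $\pi$ is the posterior probability of $E$. Hence
\begin{align*}
0\leq\E[\mathbf 1_E(F_N-F_N^E)]=-N^{-1}\E[\pi\log\pi]\leq N^{-1}.
\end{align*}
Given $\cY_0$ and $E$, the difference $F^E_N(z_0+w)-F^E_N(z_0)$ is the free energy at $w$ of the model whose prior is the conditional law of $X$. Its conditional mean is therefore convex in $w$, with order-preserving gradient. So $v\mapsto\E[\mathbf 1_E\Phi_N(v)]$ is within $N^{-1/2}$ of a function with these two properties.

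Let $\xi_N=2\Phi_N(\frac{v+v'}2)-\Phi_N(v)-\Phi_N(v')$. Choosing $E=\{\xi_N>0\}$ gives $\E(\xi_N)_+\leq4N^{-1/2}$. Thus $\Phi$ is almost surely convex on $\cV$. The same argument proves \eqref{eq:super}.

\smallskip

Step 2. We identify the gradient with the overlap. Let $v$ be regular. The sum of the directional derivatives of $\Phi$ at $v$ in two opposite directions is nonnegative and has mean zero. So $\Phi$ is almost surely differentiable at $v$. Convergence of convex functions gives $D\bPhi_N(v)\to D\bPhi(v)$ and, for every $w$,
\begin{align*}
\lim_{\eps\to0}\limsup_{N\to\infty}|D\bPhi_N(v+\eps w)-D\bPhi(v)|=0.
\end{align*}
Using \eqref{eq:eta} with $r=\eps/\sqrt N$, we deduce that $T(z_N(v))\to0$.

Let $\sQ_N(v)=\la\hat R\ra$ at $z_N(v)$. For $w\in\cC$, consider
\begin{align*}
w\cdot\sQ_N(v)-\eps^{-1}\big(\Phi_N(v+\eps w)-\Phi_N(v)\big).
\end{align*}
By \eqref{eq:up} and \eqref{eq:close}, its positive part tends to $0$ in $L^2$ as $N\to\infty$. Since $\E\sQ_N(v)=D\bPhi_N(v)$, its mean tends to $0$ as $N\to\infty$ and then $\eps\to0$. So it tends to $0$ in $L^1$ in this double limit. As $\cC$ spans $\R\times\S^K$, we conclude that
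\begin{align*}
(\Phi_N,\sQ_N(v),\sQ_N(v'))\longrightarrow(\Phi,D\Phi(v),D\Phi(v'))
\end{align*}
in law for regular $v,v'$, under any realization containing $\cY_0$. This gives the convergence of $\hat R$. Passing to the limit in \eqref{eq:fluct}, with the last assertion of Lemma~\ref{lem:incr}, gives \eqref{eq:limitP}.

\smallskip

Step 3. We show that the gradient is a phase. Since $T(z_N(v))\to0$, we have $D\Phi(v)=\hat q$ for a random $q\in\S^K_+$. Proposition~\ref{prop:cavity} gives $q=\nabla\psi(y_q)$. Fix $y\in\S^K_+$ and let $w=(0,y)-z\in\cV$. Convexity of $\bF_N$ between $z$ and $(0,y)$ yields
\begin{align*}
\bPhi(\Lambda w)\leq\bPhi(0)+\Lambda(\psi(y)-f(z)),\qquad\Lambda>0.
\end{align*}
Since $\Phi$ is convex and has bounded variance, almost surely
\begin{align*}
y\cdot q-z\cdot\hat q=w\cdot D\Phi(v)\leq\lim_{\Lambda\to\infty}\Phi(\Lambda w)/\Lambda\leq\psi(y)-f(z).
\end{align*}
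Letting $y$ range over a countable dense set gives $\ell_q(z)\geq f(z)$. Thus $q\in\cM$.

By convexity, $\Phi(v)=G(q)+v\cdot\hat q$. Hence \eqref{eq:max} holds almost surely on a countable dense set of regular points. Both sides are Lipschitz in $v$, so it holds on $\cV$. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}
For $q\in\cM$, $\Lambda\geq3$ and $u\in[10,11]$, put
\begin{align*}
v_{q,\Lambda,u}=\Lambda v_q+(0,u\Lambda^{1/3}\Pi),\qquad G_{\Lambda,u}(q)=\Phi(v_{q,\Lambda,u})-v_{q,\Lambda,u}\cdot\hat q.
\end{align*}
By \eqref{eq:max}, \eqref{eq:expose} and Young's inequality,
\begin{align*}
G(q)\leq G_{\Lambda,u}(q)\leq\max_{q'\in\cM}\{G(q')-c\Lambda|q'-q|^2\}+C\Lambda^{-1/3}.
\end{align*}
Since $G$ is upper semicontinuous and bounded above, almost surely
\begin{align}\label{eq:GLambda}
\lim_{\Lambda\to\infty}G_{\Lambda,u}(q)=G(q)\qquad\text{for all }q\in\cM\text{ and all }u.
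\end{align}
We compute the law of $G_{\Lambda,u}$ along a path close to the characteristic. For $\tau\in[\Lambda/\sqrt N,1]$, write $\lambda=1-\tau$, $\delta=\delta_\tau\leq\frac12$, $r=\tau\delta$ and
\begin{align*}
z_q(\lambda)=\lambda z+\tau(0,y_q+u\delta\Pi).
\end{align*}
Then $Nr^2\delta=1$, and the path ends at $z_q(1-\Lambda/\sqrt N)=z_N(v_{q,\Lambda,u})$.

\smallskip

Step 1. We control the overlap along the path. Every point of $\mathsf B(z_q(\lambda),r)$ has the form $(1-\tau')z+\tau'(0,y')$, where $\tau'=\tau-s\lambda\in[\tau/2,3\tau/2]\cap(0,1]$ and
\begin{align*}
y'=\frac{(1+s)\tau(y_q+u\delta\Pi)+a}{\tau'}\geq2\delta\Pi\geq\delta_{\tau'}\Pi,\qquad|y'-y_q|\leq C\delta.
\end{align*}
At such a point, $\ell_q$ equals $(1-\tau')f(z)+\tau'\psi(y')+O(\tau\delta^2)$. So Proposition~\ref{prop:cone} and \eqref{eq:lower} give
\begin{align}\label{eq:tube}
|\bF_N-\ell_q|\leq Cr\delta\qquad\text{on }\mathsf B(z_q(\lambda),r).
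\end{align}
By \eqref{eq:thermal}, $\int_{10}^{11}T(z_q(\lambda))\,\d u\leq C/(Nr)\leq C\delta^2$. Proposition~\ref{prop:conc} and \eqref{eq:Pi} therefore yield
\begin{align}\label{eq:pathconc}
\int_{10}^{11}\E\la|R-q|^2\ra_{z_q(\lambda)}\,\d u\leq C\delta^2.
\end{align}

Step 2. We identify the overlaps between phases. Consider the coupled system with parameters $\lambda t$ and
\begin{align*}
h_{jk}=\lambda h+\tau y_{\rho_{jk}}+ur\Pi.
\end{align*}
Its $j$-th component has parameter $z_{q_j}(\lambda)$. Fix $\lambda<1$, let $u$ be uniform on $[10,11]$, and send $N\to\infty$. By \eqref{eq:pathconc} and \eqref{eq:crossT}, the diagonal blocks of $\bQ$ tend to $q_j$ in probability and the mean of $\mathbf T$ tends to $0$. By Proposition~\ref{prop:cavity}, every limit in law of $\bQ$ solves \eqref{eq:fixed}. Lemma~\ref{lem:coupling} implies
\begin{align}\label{eq:cross}
\lim_{N\to\infty}\int_{10}^{11}\E\la|\bR-\brho|\ra\,\d u=0.
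\end{align}

Step 3. We differentiate the characteristic function, as Guerra and Toninelli \cite{GT} did for the Sherrington--Kirkpatrick model. Fix $\omega\in\R^n$, and allow constants to depend on it. Let
\begin{align*}
S_j=\sqrt N\big(L_j/N-\ell_{q_j}(z_{q_j}(\lambda))\big),\qquad\theta(\lambda)=\E e^{\mathrm i\omega\cdot S}.
\end{align*}
Since $\partial_\lambda r=-\delta/3$, we have $\dot\cK_{jk}=N\Xi_{jk}(R)$, where
\begin{align*}
\Xi_{jk}(R)=t\H(R)-t\nabla\H(\rho_{jk})\cdot R-\tfrac13u\delta\,\Pi\cdot R.
\end{align*}
Moreover, $\frac\d{\d\lambda}\ell_{q_j}(z_{q_j}(\lambda))=\Xi_{jj}(q_j)$, and
\begin{gather*}
|\Xi_{jj}(R)-\Xi_{jj}(q_j)|\leq C(|R-q_j|^2+\delta^2),\\
|\Xi_{jk}(R)+t(p-1)\H(\rho_{jk})|\leq C(|R-\rho_{jk}|+\delta).
\end{gather*}
Put $\beta=t(p-1)\sum_{j,k}\omega_j\omega_k\H(\rho_{jk})$. By \eqref{eq:interp}, the Nishimori identity and \eqref{eq:pathconc},
\begin{align*}
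\int_{10}^{11}|\theta'(\lambda)-\beta\theta(\lambda)|\,\d u\leq C\sqrt N\delta^2+C\delta+C\int_{10}^{11}\E\la|\bR-\brho|\ra\,\d u.
\end{align*}
Integrate over $\tau\in[\Lambda/\sqrt N,1]$. The first term contributes at most $C\Lambda^{-1/3}$. The other two contribute $o(1)$, by \eqref{eq:cross} and dominated convergence.

At $\lambda=0$, the vector $(L_j)$ is a sum of $N$ i.i.d.\ vectors, and $\E S_j=O(N^{-1/6})$ by \eqref{eq:tube}. By Lyapunov's theorem, $S$ converges to a centered Gaussian vector with covariance $\Cov(\varphi_j,\varphi_k)$. At $\lambda=1-\Lambda/\sqrt N$, all components share an observation with parameter $\lambda z$, and $\lambda z\geq z_0$ for large $N$. So we may realize them as containing $\cY_0$. By \eqref{eq:close}, $S$ then converges in law to $(G_{\Lambda,u}(q_j))_j$. Solving the differential inequality, we obtain
\begin{align*}
\int_{10}^{11}\Big|\E\exp\Big(\mathrm i\sum_j\omega_jG_{\Lambda,u}(q_j)\Big)-\exp\Big(-\frac12\sum_{j,k}\omega_j\omega_k\Gamma_{jk}\Big)\Big|\,\d u\leq C\Lambda^{-1/3}.
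\end{align*}
Let $\Lambda\to\infty$, and use L\'evy's continuity theorem and \eqref{eq:GLambda}. \qed

\subsection{Proof of Proposition~\ref{prop:cont}}
This step is needed when $\cM$ is uncountable, since $G$ could then have spikes at random points that its marginals do not detect. Write $G_\Lambda=G_{\Lambda,10}$. By \eqref{eq:tube}, $|\E G_\Lambda(q)|\leq C\Lambda^{-1/3}$ uniformly in $q\in\cM$.

Let $q_1,q_2\in\cM$ and $d=|q_1-q_2|+\Lambda^{-1/2}$. Consider a regular $v$ with $|v-\Lambda v_{q_1}|\leq C\Lambda d$, and write $D\Phi(v)=\hat q$. Then $G(q)+v\cdot\hat q\geq G(q_1)+v\cdot\hat q_1$, so \eqref{eq:expose} gives
\begin{align*}
c\Lambda|q-q_1|^2\leq\Phi(0)-G(q_1)+C\Lambda d\,|q-q_1|.
\end{align*}
The moments of $\Phi(0)-G(q_1)$ are bounded uniformly in $q_1$, by Proposition~\ref{prop:gauss}. Hence $\|D\Phi(v)-\hat q_1\|_\alpha\leq C_\alpha d$.

For a suitable $C$, this ball contains regular points $v_1,v_2$ arbitrarily close to $v_{q_1,\Lambda,10}$ and $v_{q_2,\Lambda,10}$. It also contains a regular point $v_3\geq v_1,v_2$. Applying \eqref{eq:limitP} to the pairs $(v_1,v_3)$ and $(v_2,v_3)$, we get
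\begin{align*}
\|G_\Lambda(q_1)-G_\Lambda(q_2)\|_\alpha\leq C_\alpha\big(|q_1-q_2|^{1/2}+\Lambda^{-1/4}\big).
\end{align*}
Since $\Phi$ is Lipschitz, the left side is also at most $C\Lambda|q_1-q_2|$. Using the first bound when $|q_1-q_2|\geq\Lambda^{-2}$ and the second otherwise, we find
\begin{align*}
\|G_\Lambda(q_1)-G_\Lambda(q_2)\|_\alpha\leq C_\alpha|q_1-q_2|^{1/8}
\end{align*}
uniformly in $\Lambda$. The covering numbers of $\cM$ grow polynomially. So Kolmogorov's chaining argument, with $\alpha$ large, bounds the expected $\frac1{16}$-H\"older seminorm of $G_\Lambda$ uniformly in $\Lambda$. As $G$ is almost surely finite at any fixed point, Fatou's lemma and \eqref{eq:GLambda} show that $G$ is almost surely finite and H\"older continuous. \qed

\subsection{Proof of Theorem~\ref{thm:select}}

Step 1. Let $\mathcal N\subset\S^K$ be compact and nonempty, and suppose that $\mathsf s(a)=\max_{q\in\mathcal N}a\cdot q$ is superadditive on $\S^K_+$. We claim that $\mathcal N$ has a largest element. Let $q^+\in\mathcal N$ have largest trace. For $0\leq a\leq I$,
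\begin{align*}
\mathsf s(a)+\mathsf s(I-a)\leq\mathsf s(I)=a\cdot q^++(I-a)\cdot q^+.
\end{align*}
This forces $\mathsf s(a)=a\cdot q^+$, so $q\leq q^+$ for all $q\in\mathcal N$.

Let $\cM_\star$ be the random set of maximizers in \eqref{eq:second}. For $\mathcal N=\cM_\star$ and $\mathcal N=\cM$, the function $\mathsf s(a)$ is the limit of $(\Phi(v+(0,sa))-\Phi(v))/s$ as $s\to0$ and as $s\to\infty$, respectively. By \eqref{eq:super}, both sets have a largest element.

\smallskip

Step 2. We show that $\cM_\star$ is a singleton; compare \cite[Lemma 2.6]{KP}. Fix $q_0\in\cM$. The convex function
\begin{align*}
s\longmapsto\max_{q\in\cM}\{G(q)+s\Gamma(q,q_0)+v\cdot\hat q\}
\end{align*}
is differentiable at almost every $s$. By the Cameron--Martin theorem, the laws of $G+s\Gamma(\cdot,q_0)$ are mutually absolutely continuous. By Fubini's theorem, the function is therefore almost surely differentiable at $0$. This means that $\Gamma(\cdot,q_0)$ is constant on $\cM_\star$. As $\Gamma$ is continuous, this holds almost surely for all $q_0$ at once. Hence
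\begin{align*}
\Gamma(q,q)+\Gamma(q',q')-2\Gamma(q,q')=0\qquad\text{for all }q,q'\in\cM_\star.
\end{align*}
Take $q'$ to be the largest element of $\cM_\star$. Lemma~\ref{lem:ordered} gives $q=q'$.

\smallskip

Step 3. If $\E\max_\cM G=0$, then each fixed $q\in\cM$ is almost surely a maximizer of $G$. By Step~2, $\cM$ is a singleton. The converse is clear, and (1) follows.

By Step~2, the function $v\mapsto\E\max_\cM\{G(q)+v\cdot\hat q\}$ is differentiable at every point of $\cV$, with gradient $\E\hat q_\star(v)$. So all interior points are regular, and (3) follows from Proposition~\ref{prop:structure}.

If $t>0$, then $\cV$ contains the whole line $v+\R(1,0)$. Convergence of convex functions on this line gives $\partial_t\bF_N(z_N(v))\to\E\H(q_\star(v))$. By \eqref{eq:der}, the normalized error in (2) equals $\E\H(X^\intercal X/N)-\partial_t\bF_N(z_N(v))$. The law of large numbers completes the proof. \qed

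\appendix

\section{A Poincar\'e inequality for the observations}

\begin{Lemma}\label{lem:poincare}
Let $\cY=\mu(X)+W$ collect finitely many independent observations whose total parameter $z$ satisfies $|z|\leq M$. For every $\alpha\geq2$ and every smooth Lipschitz function $g$,
\begin{align*}
\|g(\cY)-\E g(\cY)\|_\alpha\leq C_\alpha\|\nabla g(\cY)\|_\alpha.
\end{align*}
\end{Lemma}

\begin{proof}
Let $\bar g(X)=\E_Wg(\cY)$. The Gaussian $L^\alpha$ Poincar\'e inequality \cite{Pis} gives $\|g(\cY)-\bar g(X)\|_\alpha\leq C_\alpha\|\nabla g(\cY)\|_\alpha$. Let $X^{(i)}$ be $X$ with its $i$-th row resampled, and let $\E'$ average over the new rows. By \cite[Theorem 2]{BBLM},
\begin{align*}
\|\bar g(X)-\E\bar g(X)\|_\alpha\leq C_\alpha\Big\|\Big(\E'\sum_i\big(\bar g(X^{(i)})-\bar g(X)\big)^2\Big)^{1/2}\Big\|_\alpha.
\end{align*}
Put $d_i=\mu(X^{(i)})-\mu(X)$, and recall that $\mu(x)\cdot\mu(x')=2Nz\cdot\hat R(x,x')$. We have $|d_i|^2\leq C$. For $i\neq j$, the product $d_i\cdot d_j$ is $2N$ times a mixed second difference of $R\mapsto z\cdot\hat R$ with increments $O(1/N)$. So it is $O(1/N)$, and the Gram matrix of $(d_i)$ has bounded operator norm. A Gaussian change of measure gives
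\begin{align*}
|\bar g(X^{(i)})-\bar g(X)|&=\Big|\int_0^1\E_W\Big[d_i\cdot\nabla g(\cY)\,e^{sd_i\cdot W-s^2|d_i|^2/2}\Big]\d s\Big|\\
&\leq C\big(\E_W(d_i\cdot\nabla g(\cY))^2\big)^{1/2}.
\end{align*}
The sum of the squares is thus at most $C\E_W|\nabla g(\cY)|^2$. Jensen's inequality finishes the proof.
\end{proof}

\section{The variance of a log-likelihood ratio}

\begin{Lemma}\label{lem:var}
Let $\mu$ be a bounded, nonconstant random vector, and let $Z$ be an independent standard Gaussian vector. Set $g(y)=\log\E e^{\mu\cdot y-|\mu|^2/2}$. Then $\Var g(\mu+Z)>2\E g(\mu+Z)$.
\end{Lemma}

\begin{proof}
Let $Y_s=s\mu+B_s$, with $B$ an independent Brownian motion. Let $u_s$ be the conditional mean of $\mu$ given the path up to time $s$. Then $Y_1=B'_1+U$, where $B'$ is the innovation Brownian motion and $U=\int_0^1u_s\,\d s$. The process $u$ is a martingale and $u_1=\nabla g(Y_1)$. Writing $J=\E g(Y_1)$ and arguing as for \eqref{eq:ito}, we get
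\begin{align*}
\E[\nabla g(Y_1)\cdot U]=\int_0^1\E|u_s|^2\,\d s=2J.
\end{align*}
The law of $Y_1$ has density $e^g$ with respect to that of $Z$. We apply the easy half of the Bou\'e--Dupuis formula \cite{BD}, that is, Girsanov's theorem and Jensen's inequality, with the drift $(1+\eps)u$:
\begin{align*}
\log\E e^{\eps g(Y_1)}=\log\E e^{(1+\eps)g(Z)}\geq(1+\eps)\E g(Y_1+\eps U)-(1+\eps)^2J.
\end{align*}
The two sides agree to first order at $\eps=0$. Comparing the second-order terms gives
\begin{align*}
\Var g(Y_1)\geq2J+\E\nabla^2g(Y_1)[U,U].
\end{align*}
The matrix $\nabla^2g(Y_1)$ is the posterior covariance of $\mu$, so it has the same kernel as the covariance of $\mu$. Since $\E[U\cdot(\mu-\E\mu)]=\int_0^1\E|u_s-\E\mu|^2\,\d s>0$, the vector $U$ lies outside this kernel with positive probability. The last term in the display is therefore positive.
\end{proof}

\end{document}
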